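# Robust Gray codes by double buffering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lolck and Pagh showed that every binary error-correcting code can be turned into a noise-robust Gray code of proportional length. We give a one-page proof. The encoding has two registers, rewritten in turn, and a selector that says which one to read. The selector changes only while both registers are valid, so the decoder never has to detect or outvote a half-written codeword. We recover the theorem with the same length and number of messages, and with a smaller error bound. A short variation gives a nearly rate-preserving reduction for arbitrary codes.

## 1. Introduction

Write $[n]=\{0,\dots,n-1\}$. Binary words are added modulo 2, and $H$ denotes Hamming distance. A *code* $\mathcal C$ with $m$ messages and length $d$ is a pair of maps
$$\mathcal C_{\rm enc}:[m]\to\{0,1\}^d,\qquad \mathcal C_{\rm dec}:\{0,1\}^d\to[m]$$
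with $\mathcal C_{\rm dec}(\mathcal C_{\rm enc}(v))=v$ for all $v$. It is a *Gray code* if the encodings of consecutive integers differ in exactly one bit.

The noise flips each bit independently with probability $p\in(0,1/2)$. Let $P_p(\mathcal C)$ be the maximum, over messages, of the probability that a noisy codeword is decoded incorrectly. Let $D\le d$ be the minimum distance of $\mathcal C$. For a Gray code, $\hat v$ denotes the result of decoding the noisy encoding of $v$.

### Previous results

The main theorem of Lolck and Pagh [LP, Theorem 1.1] turns any code $\mathcal C$ into an explicit Gray code of length $O(d)$ with at least $m$ messages. It preserves polynomial-time encoding and decoding, and gives
$$\Pr[|\hat v-v|\ge t]\le e^{-\Omega(t)}+e^{-\Omega(d)}+O(P_p(\mathcal C)),\tag{1}$$
with constants depending on $p$. In their precise version, the code has length $4d+2D$ and $2m(d+D)$ messages, and
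$$\Pr[|\hat v-v|\ge t]\le \frac{2e^{-ct}}{1-e^{-c}}+12d\,e^{-cD}+5P_p(\mathcal C),\qquad c=\frac{(1-2p)^2}{4p+2}.\tag{2}$$
Their proof uses four copies of a codeword, a plurality vote and nine lemmas. For linear codes they also sketch a variant with three copies.

Later work improved the rate. Fathollahi and Wootters [FW] obtain length $2d+3D$ for linear $\mathcal C$. They use two copies, three markers, a special ordering of the codewords, a ranking algorithm and a three-case decoder. Con, Fathollahi, Gabrys, Wootters and Yaakobi [CFGWY], and independently Guruswami and Wang [GW], approach the channel capacity using specially structured linear codes. The construction of [GW] runs in linear time.

### The result

Put $\rho=2\sqrt{p(1-p)}<1$.

**Theorem 1.** *Let $\mathcal C$ be any code with $m$ messages and length $d$, and let $b\ge1$ be an integer. There is an explicit Gray code with $m(d+b)$ messages and length $3d+b$ such that, for every $p\in(0,1/2)$, every message $v$ and every $t>0$,*
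$$\Pr[|\hat v-v|\ge t]\le \frac{2\rho^t}{1-\rho}+(2d+3b)\rho^d+\rho^b+P_p(\mathcal C).\tag{3}$$
*Encoding and decoding each use at most three calls to $\mathcal C_{\rm enc}$ and $O(d+b)$ further word operations. Decoding also makes one call to $\mathcal C_{\rm dec}$.*

This contains both forms of the Lolck–Pagh theorem.

* **Taking $b=d$ gives (1)** with length $4d$. The two middle terms of (3) total $(5d+1)\rho^d$, whatever the minimum distance of $\mathcal C$.
* **Taking $b=d+2D$ gives (2)** with length $4d+2D$ and $2m(d+D)$ messages. Indeed,
$$\rho=\sqrt{1-(1-2p)^2}\le e^{-(1-2p)^2/2}\le e^{-c}.$$
Since $d\le b\le3d$, the two middle terms total at most $(11d+1)\rho^d\le12d\,e^{-cD}$.

What is new is the construction and the short proof that it allows. The proof occupies Section 2 and uses no outside results.

## 2. Proof of Theorem 1

### The encoder

A word has four blocks: two *registers* $R_0,R_1$ and a *balancing block* $S$, each of $d$ bits, and a *selector* $F$ of $b$ bits.

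Put $c_q=\mathcal C_{\rm enc}(q)$ for $q\in[m]$, and set $c_{-1}=c_0$ and $c_m=c_{m-1}$. For $0\le q\le m$, define a value of $(R_0,R_1,S)$ by
$$X_q=\begin{cases}(c_q,\ c_{q-1},\ c_{q-1}+c_q)&\text{if $q$ is even},\\ (c_{q-1},\ c_q,\ c_{q-1}+c_q+1^d)&\text{if $q$ is odd}.\end{cases}$$
From $X_q$ to $X_{q+1}$, register $R_{q\bmod2}$ keeps the value $c_q$. The other register changes by $\delta=c_{q-1}+c_{q+1}$, and $S$ changes by the complement $\delta+1^d$. Hence $H(X_q,X_{q+1})=d$.

Start from $(X_0,0^b)$. For $q=0,\dots,m-1$, perform two phases, each flipping one bit at a time from left to right.

* **Write $q$:** flip the $d$ bits in which $X_q$ and $X_{q+1}$ differ.
* **Switch $q$:** flip all $b$ bits of $F$.

The first few phases look like this.

| Phase | $R_0$ | $R_1$ | $F$ |
|---|---|---|---|
| Write 0 | $c_0$ | changing | $0^b$ |
| Switch 0 | $c_0$ | $c_1$ | changing |
| Write 1 | changing | $c_1$ | $1^b$ |
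| Switch 1 | $c_2$ | $c_1$ | changing |
| Write 2 | $c_2$ | changing | $0^b$ |

The encoding $G(v)$ of $v\in[m(d+b)]$ is the word after $v$ flips. Consecutive encodings therefore differ in exactly one bit.

Say that $v$ *lies in* the phase that performs flip number $v+1$. For $q\in[m]$, the *window* $I_q$ is the interval of integers lying in Switch $q-1$ (if $q>0$), Write $q$ or Switch $q$. We need two facts.

**(A)** *If $v$ lies in Write $q$, then every selector bit of $G(v)$ equals $q\bmod2$, and $R_{q\bmod2}$ holds $c_q$. If $v$ lies in a switch phase, then each register holds $c_j$ for some $j\in[m]$ with $v\in I_j$.*

The first statement is immediate from the construction. During Switch $q$ with $q<m-1$, the registers hold $c_q$ and $c_{q+1}$, and $v\in I_q\cap I_{q+1}$. During Switch $m-1$, both hold $c_{m-1}$.

**(B)** *If $v$ and $w$ lie in a common window, then $H(G(v),G(w))$ either equals $|v-w|$ or is at least $d$.*

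If no bit is flipped twice between $v$ and $w$, the distance is $|v-w|$. Otherwise the repeated bit is a selector bit, flipped in both switch phases of the window. Then the whole write phase occurs between $v$ and $w$, and each of its $d$ bits is flipped exactly once.

### The decoder

Given a received word $y$, do the following, breaking ties towards the smaller value.

1. Let $s$ be the majority bit in the selector of $y$.
2. Apply $\mathcal C_{\rm dec}$ to register $R_s$ of $y$, obtaining $\hat q$.
3. Output the $\hat v\in I_{\hat q}$ that minimizes $H(y,G(\hat v))$.

If $y=G(v)$, then $v\in I_{\hat q}$ by (A), and no other element of that window has encoding $y$, by (B). So $\hat v=v$, and we have a Gray code.

### The error bound

Fix $v$, and let $y$ be a noisy copy of $G(v)$. For any $h$ fixed positions,
$$\Pr[\text{the noise flips at least half of them}]\le 2^h\bigl(p(1-p)\bigr)^{h/2}=\rho^h.\tag{4}$$
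This holds because there are at most $2^h$ such noise patterns, each of probability at most $(p(1-p))^{h/2}$.

*Choosing the window.* By (A) and (4), except with probability $\rho^b$, register $R_s$ of $G(v)$ holds a codeword $c_j$ with $v\in I_j$. The bit $s$ is independent of the noise on the registers. So, conditioned on any such value of $s$, step 2 returns $j$ except with probability $P_p(\mathcal C)$. Thus
$$\Pr[v\notin I_{\hat q}]\le\rho^b+P_p(\mathcal C).\tag{5}$$

*Searching the window.* Let $N$ be the union of the windows containing $v$. This set does not depend on the noise. It covers at most two write phases and three switch phases, so $|N|\le2d+3b$.

Suppose that $v\in I_{\hat q}$ and $|\hat v-v|\ge t$. Then some $w\in N$ with $|w-v|\ge t$ satisfies $H(y,G(w))\le H(y,G(v))$. For a fixed $w$, this requires the noise to flip at least half of the positions where $G(v)$ and $G(w)$ differ. By (4) and (B), that has probability at most $\rho^{|w-v|}+\rho^d$. Summing over $w$ gives
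$$\Pr[v\in I_{\hat q}\text{ and }|\hat v-v|\ge t]\le\frac{2\rho^t}{1-\rho}+|N|\rho^d.\tag{6}$$
Adding (5) and (6) proves (3).

### Running time

To encode, write $v=q(d+b)+r$ with $0\le r<d+b$. Compute $X_q$ and $X_{q+1}$ from $c_{q-1},c_q,c_{q+1}$. Then perform $r$ flips, starting from $X_q$ with all selector bits equal to $q\bmod2$.

For step 3 of the decoder, compute $X_{\hat q}$ and $X_{\hat q+1}$ and walk through the window. It has at most $d+2b$ elements, and each flip updates the distance to $y$ in constant time. ∎

## 3. Comparison and credit

Several ingredients come from [LP]: interpolating between codewords, using a complemented block to make the number of flips constant, and finishing with a local nearest-word search and a union bound. Two copies with repeated parity markers appear in [FW]. Double buffering is programming folklore, and a variable naming which encoded copy to ignore also appears in work on reconfiguration problems [GKMRW]. Inequality (4) is the classical Bhattacharyya bound.

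The difference is the schedule. In [LP] and [FW], one sweep advances every copy from one codeword to the next. The decoder must then outvote the copy cut by the sweep, or work out where the cut is. Here each round rewrites only one register, and a single marker names the other. While that marker is ambiguous, either reading of it is right. This has four consequences.

* There is no vote among copies and no case analysis in the decoder.
* The complemented block is never passed to $\mathcal C_{\rm dec}$. So the auxiliary complement code of [LP] is not needed, nor is the lower bound on $P_p(\mathcal C)$ that they prove in order to analyze it.
* Distances matter only within a window. Fact (B) replaces the injectivity lemma and the two distance lemmas of [LP], and the minimum distance of $\mathcal C$ plays no role.
* The linearity assumption, codeword ordering and ranking algorithm of [FW] are not needed.

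## 4. A variation that nearly preserves the rate

This section is not needed for the Lolck–Pagh theorem. It shows that the same argument reaches capacity if many registers share one spare. The idea of backing up only the part being updated is from [GW]. Here it applies to an arbitrary code.

**Theorem 2.** *Let $\mathcal C$ be any code with $m\ge2$ messages and length $d$, and let $k,b\ge1$ be integers. There is an explicit Gray code of length $(k+3)d+kb$ with at least $m^k$ messages such that, for all $p\in(0,1/2)$, all $v$ and all $t>0$,*
$$\Pr[|\hat v-v|\ge t]\le\frac{2\rho^t}{1-\rho}+(4d+5b)\rho^d+k\rho^b+kP_p(\mathcal C).$$
*Encoding and decoding use $O(k)$ calls to $\mathcal C$ and further time polynomial in $k,d,b$.*

*Proof.* We use the standard modular Gray code $\gamma:[m^k]\to[m]^k$. If $q$ has base-$m$ digits $q_1,\dots,q_k$, most significant first, put $\gamma(q)_i=(q_i-q_{i-1})\bmod m$, with $q_0=0$. Prefix sums invert $\gamma$. Incrementing an integer adds 1 modulo $m$ to each digit in a suffix, so $\gamma(q-1)$ and $\gamma(q)$ differ in a single position $i_q$. Put $a_q=\gamma(q)_{i_q}$ for $q\ge1$, and $a_0=0$.

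A word consists of $d$-bit blocks $R_0,\dots,R_k,S_0,S$ and $b$-bit selectors $F_1,\dots,F_k$. Let $e_q$ be $0^d$ for even $q$ and $1^d$ for odd $q$. Let $Y_q$ be the word with all selectors zero and
$$R_0=\mathcal C_{\rm enc}(a_q),\qquad R_j=\mathcal C_{\rm enc}(\gamma(q)_j)\quad(1\le j\le k),$$
$$S_0=R_0+e_q,\qquad S=R_1+\dots+R_k+e_q.$$
For $q=1,\dots,m^k-1$, round $q$ moves from $Y_{q-1}$ to $Y_q$ in four phases, where $i=i_q$.

1. Write the new value of $(R_0,S_0)$.
2. Flip all of $F_i$ to 1.
3. Write the new value of $(R_i,S)$.
4. Flip all of $F_i$ back to 0.

As before, each write phase takes exactly $d$ flips, and $G(v)$ is the word after $v$ flips. This gives $2(m^k-1)(d+b)\ge m^k$ messages.

Let $I_q$ consist of phases 2–4 of round $q$ and phases 1–2 of round $q+1$, where these exist. The write phases in a window act on disjoint blocks. So only a selector bit can be flipped twice within a window, and a whole write phase lies between any two such flips. Hence (B) holds. Each $v$ lies in one window or in two consecutive windows, so now $|N|\le4d+5b$.

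The decoder obtains digit $j$ by applying $\mathcal C_{\rm dec}$ to $R_0$ if $F_j$ has majority 1, and to $R_j$ otherwise. It applies $\gamma^{-1}$ to these digits to get $\hat q$, and searches $I_{\hat q}$ as before.

Let $v$ lie in round $q$. Except with probability $k\rho^b$, every selector that is not changing in the current phase is read correctly. In that case the $k$ chosen registers of $G(v)$ encode the digits of

* $\gamma(q-1)$ in phase 1,
* $\gamma(q-1)$ or $\gamma(q)$ in phase 2,
* $\gamma(q)$ in phases 3 and 4.

In each case the corresponding window contains $v$. Together with (B), this shows that noiseless decoding is exact. The selector noise is independent of the register noise, so
$$\Pr[v\notin I_{\hat q}]\le k\rho^b+kP_p(\mathcal C).$$
The proof of (6) applies unchanged, and adding the two bounds gives the claim. The running time follows because all rounds have the same length and each $Y_q$ is computed directly from $q$. ∎

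With $b=\lceil d/k\rceil$, the length is at most $(k+4)d+k$. For fixed $k$ and growing $d$, the rate is therefore at least $k/(k+4)-o(1)$ times that of $\mathcal C$, and (1) holds.

For every fixed rate below the capacity of the binary symmetric channel, Forney's concatenated codes [F] have polynomial-time encoding and decoding and satisfy $P_p(\mathcal C)=e^{-\Omega(d)}$. Using them with a large constant $k$ gives polynomial-time Gray codes of rate arbitrarily close to capacity, with tail bound $e^{-\Omega(t)}+e^{-\Omega(d)}$. These are the rate and tail guarantees of [GW].
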